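\documentclass[12pt]{article}
\usepackage[letterpaper, margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Vir}{{\mathcal{V}\mathrm{ir}}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{Zhu algebras of restricted Virasoro and affine vertex algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
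\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorems of Jiao, Li and Mu on the quotients of the universal Virasoro and affine vertex algebras by their $p$-centers, over any field of characteristic $p>2$. The Zhu algebras, the irreducible $\BN$-graded modules and $C_2$-cofiniteness are obtained for both families at once, from one vertex operator formula and the Poincar\'e--Birkhoff--Witt theorem. For the Virasoro algebra, the formula comes down to the vanishing of the $p$-th power of the vector field $(t-x)^{-1}\partial_t$.
\end{abstract}

\section{Introduction}

Borcherds' axioms for a vertex algebra (see \cite{B86}) make sense over every field, and so do the basic examples coming from the Virasoro algebra and affine Lie algebras (see \cite{FZ}). In prime characteristic, Dong and Ren developed Zhu's theory in \cite{DR1} and treated the Virasoro algebra in \cite{DR2}. Li and Mu treated Heisenberg algebras in \cite{LM}, and Arakawa and Wang treated affine Lie algebras in \cite{AW}. A feature of these examples in characteristic $p$ is that the enveloping algebra has a large central subalgebra, the $p$-center, which produces ideals of the vertex algebra.

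Let $\BF$ be a field of characteristic $p>2$, let $c,\ell\in\BF$, and let $\fg$ be a restricted Lie algebra with a symmetric invariant bilinear form. In \cite{JLM}, Jiao, Li and Mu showed that the $p$-centers give graded ideals $I_0\subset V_{\Vir}(c,0)$ and $J_0\subset V_{\hat\fg}(\ell,0)$, and that the quotient vertex algebras have Zhu algebras
\begin{equation*}
A(V^0_{\Vir}(c,0))\cong\BF[x]/(x^p-x),\qquad A(V^0_{\hat\fg}(\ell,0))\cong\fu(\fg),
\end{equation*}
where $\fu(\fg)$ is the restricted enveloping algebra. They classified the irreducible $\BN$-graded modules, and they proved that both quotients are $C_2$-cofinite (the second when $\dim\fg<\infty$). Recently, Griffin used these results in \cite{G} to exhibit $V^0_{\Vir}(c,0)$ as a $C_2$-cofinite vertex operator algebra with semisimple Zhu algebra which is not rational. Hu and Zhao obtained analogous results for the planar Galilean conformal algebra in \cite{HZ}.

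The only proof we know of is the original one. Its longest step is a formula for the vertex operators of the Virasoro $p$-center (\cite[Proposition 3.12]{JLM}), whose coefficients are found case by case from a multilinear form of Jacobson's formula. The ideals are then shown to be stable under the divided translation operators. Next, their images are computed in the Zhu algebras of the universal vertex algebras, which are taken over from \cite{FZ} and \cite{W}. Finally, the modules are obtained from Zhu's correspondence.

In this paper, we prove all the results just listed (see Corollary \ref{ideal} and Theorem \ref{main}) by a shorter argument with two steps.

The first step is to find the vertex operator of a single vector for each generating field. For the Virasoro algebra this vector is $L_{-2}^p\1$. We apply Jacobson's formula to a whole half of the generating field rather than to its coefficients. The error term then lies in the Lie algebra, so it can be evaluated on vector fields. There it is the $p$-th power of $\mp(t-x)^{-1}\partial_t$, which is zero. It follows that $I_0$ and $J_0$ are annihilators of modules, and hence ideals.

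The second step is a comparison of two sets of monomials. The Poincar\'e--Birkhoff--Witt (P-B-W) theorem, applied to a basis adapted to Zhu's products, shows that the Zhu algebra is spanned by ordered monomials with exponents less than $p$. On the lowest component of one highest weight module, these act as a basis of the restricted enveloping algebra. This determines the Zhu algebra without computing any relation in it. The same spanning statement gives $C_2$-cofiniteness.

We use neither the universal Zhu algebras nor Zhu's construction of modules from $A(V)$-modules. The results we quote are the standard construction of the universal vertex algebras and their modules (Proposition \ref{universal}), Jacobson's formula, and the ordinary and restricted P-B-W theorems. Several ingredients which we reprove are not new. Lemma \ref{zero-mode} is due to Zhu (see \cite{Zhu}, \cite{DR1}). For Lemma \ref{central}, see \cite{Ma} and \cite{JLM}. Identity \eqref{two-halves} and the affine case of Proposition \ref{key} follow \cite{AW}, \cite{LM} and \cite{JLM}. Detecting a Zhu algebra on highest weight modules goes back to \cite{FZ}, and treating $A(V)$ and $V/C_2(V)$ in parallel is also a familiar idea (cf.\ \cite{GG}).

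This paper is organized as follows: Section 2 collects definitions and classical facts. In Section 3, we prove the vertex operator formula and construct the quotients. In Section 4, we obtain their Zhu algebras, irreducible modules and $C_2$-cofiniteness.

\section{Preliminaries}

In this section, we fix notation and state the general facts to be used. Throughout, $\BF$ is a field of characteristic $p>2$, not necessarily algebraically closed, and $\BN=\{0,1,2,\dots\}$. We set $\delta_{p\mid m}=1$ if $p$ divides $m$ and $\delta_{p\mid m}=0$ otherwise.

Let $V$ be a vertex algebra and $W$ a $V$-module (see \cite{LL}, \cite{LM}), and write $Y_W(v,x)=\sum_{n\in\BZ}v_nx^{-n-1}$. In components, the Jacobi identity says that
\begin{equation}\label{jacobi}
\sum_{i\ge0}\binom{m}{i}(u_{r+i}v)_{m+n-i}
=\sum_{i\ge0}(-1)^i\binom{r}{i}\bigl(u_{m+r-i}v_{n+i}-(-1)^rv_{n+r-i}u_{m+i}\bigr)
\end{equation}
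on $W$, for $u,v\in V$ and $m,n,r\in\BZ$. The case $m=0$ shows that the \emph{annihilator} $\{v\in V\mid Y_W(v,x)=0\}$ is a two-sided ideal of $V$. It also gives
\begin{align}
Y_W(u_{-1}v,x)&=u^+(x)Y_W(v,x)+Y_W(v,x)u^-(x),\label{normal}\\
Y_W(u_{-k-1}\1,x)&=\sum_{m\in\BZ}\binom{-m-1}{k}u_mx^{-m-k-1}\quad\text{for }k\in\BN,\label{derivative}
\end{align}
where $u^+(x)=\sum_{n<0}u_nx^{-n-1}$ and $u^-(x)=\sum_{n\ge0}u_nx^{-n-1}$.

Suppose that $V$ is $\BZ$-graded, so that $u_n$ has degree $\deg u-n-1$ for homogeneous $u$. An \emph{$\BN$-graded module} is a module $W=\bigoplus_{n\in\BN}W(n)$ on which $u_n$ has this same degree. It is \emph{irreducible} if it has exactly two graded submodules. Two such modules are \emph{equivalent} if they are isomorphic after a shift of the grading. For homogeneous $u$, set
\begin{equation*}
o(u)=u_{\deg u-1},\qquad u\circ_kv=\sum_{i\ge0}\binom{\deg u}{i}u_{i-k-2}v\quad(k\ge-1),\qquad u*v=u\circ_{-1}v,
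\end{equation*}
and extend these definitions linearly. Let $O(V)$ be the span of all $u\circ_kv$ with $k\in\BN$. The \emph{Zhu algebra} is $A(V)=V/O(V)$ with the product induced by $*$ (see \cite{DR1}), and we write $[v]=v+O(V)$. Let $C_2(V)$ be the span of all $u_nv$ with $n\le-2$. One calls $V$ \emph{$C_2$-cofinite} if $\dim V/C_2(V)<\infty$.

From Zhu's theory we need only the following:

\begin{lemma}\label{zero-mode}
Let $W$ be an $\BN$-graded $V$-module. On $W(0)$ we have $o(u*v)=o(u)o(v)$ for $u,v\in V$, and $o(O(V))=0$.
\end{lemma}

\begin{proof}
Let $u,v$ be homogeneous and $k\ge-1$. Take $m=\deg u$, $n=\deg v+k$ and $r=-k-2$ in \eqref{jacobi}. The left side is $o(u\circ_kv)$. For degree reasons, $W(0)$ is killed by every $u_{m+i}$, and by $v_{n+i}$ unless $k=-1$ and $i=0$. So the right side acts on $W(0)$ as $\delta_{k,-1}o(u)o(v)$.
\end{proof}

Next, we recall some classical facts (see \cite[Chapter V, \S7]{Jac}, \cite[Chapter 2]{SF}). In an associative $\BF$-algebra, $\ad(X^p)=(\ad X)^p$, and the $p$-th power of a derivation is a derivation. By \emph{Jacobson's formula}, $(X+X')^p-X^p-X'^p$ is a linear combination of iterated commutators of $X$ and $X'$. Thus, if $X_1,\dots,X_r$ lie in a Lie subalgebra $\fh$ of an associative algebra, then
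\begin{equation}\label{jacobson}
(X_1+\cdots+X_r)^p-X_1^p-\cdots-X_r^p\in\fh.
\end{equation}
For any Lie algebra $\fh$, we may apply this in $U(\fh)[y]/(y^N)$ for every $N$ to get
\begin{equation}\label{jacobson-series}
\Bigl(\sum_{i\ge0}X_iy^i\Bigr)^p-\sum_{i\ge0}X_i^py^{pi}\in\fh[[y]]\quad\text{for }X_0,X_1,\ldots\in\fh.
\end{equation}

For a restricted Lie algebra $\fa$, the algebra $\fu(\fa)$ is the quotient of $U(\fa)$ by the relations $a^p=a^{[p]}$ for $a\in\fa$. Given an ordered basis of $\fa$, call a sequence $b^1\le\cdots\le b^r$ of basis elements ($r\ge0$) \emph{reduced} if each element occurs in it fewer than $p$ times. The \emph{restricted P-B-W theorem} states that the products $b^1\cdots b^r$ over all reduced sequences form a basis of $\fu(\fa)$.

\section{Vertex algebras $V_{\Vir}(c,0)$, $V_{\hat\fg}(\ell,0)$ and their quotients}

In this section, we introduce a common notation for the two families, prove the vertex operator formula, and deduce the existence of the quotient vertex algebras. In each case we specify a Lie algebra $\CL$, a restricted Lie algebra $\fa$, an integer $d$, and elements $a_n\in\CL$ and $\xi_n(a)\in U(\CL)$ for $a\in\fa$, $n\in\BZ$.

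\medskip
\noindent\emph{The Virasoro case.} Here $\CL=\Vir$ has basis $\{L_m\mid m\in\BZ\}\cup\{\bc\}$, with $\bc$ central and
\begin{equation*}
[L_m,L_n]=(m-n)L_{m+n}+\frac12\binom{m+1}{3}\delta_{m+n,0}\bc.
\end{equation*}
Take $d=2$ and $\fa=\BF\omega$ with $\omega^{[p]}=\omega$. For $m\in\BZ$, set
\begin{equation*}
\omega_{m+1}=L_m,\qquad \xi_{m+1}(\omega)=L_m^p-\delta_{p\mid m}L_{pm}.
\end{equation*}
For $\lambda\in\BF$, set $(\lambda\omega)_n=\lambda\omega_n$ and $\xi_n(\lambda\omega)=\lambda^p\xi_n(\omega)$.

\medskip
\noindent\emph{The affine case.} Let $\fg$ be a restricted Lie algebra of any dimension, with a symmetric invariant bilinear form $\langle\cdot,\cdot\rangle$. Here $\CL=\hat\fg=\fg\otimes\BF[t,t^{-1}]\oplus\BF\bk$, with $\bk$ central, $a_n=a\otimes t^n$, and
\begin{equation*}
[a_m,b_n]=[a,b]_{m+n}+m\langle a,b\rangle\delta_{m+n,0}\bk.
\end{equation*}
Take $d=1$ and $\fa=\fg$, and set
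\begin{equation*}
\xi_n(a)=a_n^p-(a^{[p]})_{pn}.
\end{equation*}
When the two cases are treated together, we write $\bc$ for $\bk$ and $c$ for the level $\ell$.

\medskip
In both cases, $\CL$ is graded by $\deg a_n=d-n-1$ and $\deg\bc=0$, and $\xi_n(a)$ is homogeneous of degree $p\deg a_n$. The map $a\mapsto a_{d-1}$ identifies $\fa$ with a subalgebra of $\CL$, and $\xi_{d-1}(a)$ then becomes $a^p-a^{[p]}$. Let $\CL^+$ and $\CL^-$ be the subalgebras spanned by the $a_n$ with $n<0$ and with $n\ge0$, respectively. By inspection,
\begin{equation}\label{same-half}
a_n^p-\xi_n(a)\in\CL^+\ \text{ if }n<0,\qquad a_n^p-\xi_n(a)\in\CL^-\ \text{ if }n\ge0.
\end{equation}

Fix $c\in\BF$. From now on, $V$ denotes the $\CL$-module generated by a vector $\1$ with relations $\CL^-\1=0$ and $\bc\1=c\1$. Thus $V$ is $V_{\Vir}(c,0)$ or $V_{\hat\fg}(\ell,0)$. It is graded by $\deg\1=0$, and we identify $a\in\fa$ with the vector $a_{-1}\1$, of degree $d$. An $\CL$-module is \emph{locally truncated} if, for each vector $w$ and each $a\in\fa$, we have $a_nw=0$ for large $n$. The following is standard:

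\begin{proposition}\label{universal}
There is a unique $\BZ$-graded vertex algebra structure on $V$ with vacuum $\1$ and with $Y(a,x)=\sum_{n}a_nx^{-n-1}$ for $a\in\fa$. The same formula identifies $V$-modules with locally truncated $\CL$-modules on which $\bc$ acts as $c$.
\end{proposition}

See \cite[Section 3]{LM} for $\hat\fg$ and \cite[Theorem 3.2]{DR2} for $\Vir$. The latter is stated for $c\ne0$, but the construction by local systems (see \cite[Chapter 6]{LL}, and \cite[Section 2]{LM} for arbitrary fields) applies to every $c$. Since $\fa$ generates $V$, the case $m=0$ of \eqref{jacobi} shows that $V$ and $\CL$ have the same submodules and the same $\BN$-graded modules under this identification.

We shall use the representation $\rho$ of $\Vir$ on $\BF[t,t^{-1}]$ given by
\begin{equation*}
\rho(L_m)=-t^{m+1}\partial_t,\qquad\rho(\bc)=0.
\end{equation*}
Its kernel in $\Vir$ is $\BF\bc$. The derivation $\rho(L_m)^p$ is determined by its value
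\begin{equation*}
\rho(L_m)^pt=-\prod_{i=0}^{p-1}(1+im)\,t^{pm+1}=-\delta_{p\mid m}t^{pm+1}.
\end{equation*}
Hence $\rho(L_m)^p=\delta_{p\mid m}\rho(L_{pm})$, that is,
\begin{equation}\label{rho-xi}
\rho(\xi_n(\omega))=0\quad\text{for }n\in\BZ.
\end{equation}

\begin{lemma}\label{central}
The elements $\xi_n(a)$ are central in $U(\CL)$.
\end{lemma}

\begin{proof}
As $\ad(a_n^p)=(\ad a_n)^p$, the operator $D=\ad\xi_n(a)$ restricts to a derivation of $\CL$, and $D\bc=0$. In the Virasoro case, \eqref{rho-xi} gives $D(\CL)\subset\BF\bc$, so $D$ kills all brackets. Modulo $\BF\bc$ we have $[L_m,L_0]\equiv mL_m$ and $[L_{m-1},L_1]\equiv(m-2)L_m$. Since $p$ is odd, $DL_m=0$ for all $m$.

In the affine case, invariance of the form gives $\langle a,[a,\fg]\rangle=0$. So $(\ad a_n)^pb_m=((\ad a)^pb)_{pn+m}$, with no central term. This equals $[(a^{[p]})_{pn},b_m]$, because $pn=0$ in $\BF$.
\end{proof}

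The two steps of our argument both rest on the next formula.

\begin{proposition}\label{key}
For every $V$-module $W$ and every $a\in\fa$,
\begin{equation*}
Y_W(\xi_{-1}(a)\1,x)=\sum_{n\in\BZ}\xi_n(a)\,x^{-p(n+1)}.
\end{equation*}
\end{proposition}

\begin{proof}
Applying \eqref{normal} $p$ times, we get
\begin{equation}\label{two-halves}
Y_W(a_{-1}^p\1,x)=\sum_{j=0}^p\binom pj a^+(x)^ja^-(x)^{p-j}=a^+(x)^p+a^-(x)^p.
\end{equation}
The products are defined because $a^-(x)$ acts on $W[x^{-1}]$ and $a^+(x)$ acts on $W((x))$.

In the affine case, the coefficients of $a^+(x)$ commute with one another, and so do those of $a^-(x)$. Thus \eqref{two-halves} equals $\sum_na_n^px^{-p(n+1)}$. Since
\begin{equation*}
\binom{-m-1}{p-1}=\frac{(m+1)\cdots(m+p-1)}{(p-1)!}=\delta_{p\mid m}\quad\text{in }\BF,
\end{equation*}
formula \eqref{derivative} gives $Y_W((a^{[p]})_{-p}\1,x)=\sum_n(a^{[p]})_{pn}x^{-p(n+1)}$. Subtracting proves the assertion.

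In the Virasoro case, we may take $a=\omega$, and $\xi_{-1}(\omega)=L_{-2}^p=\omega_{-1}^p$. Fix a sign $\pm$ and put $y=x^{\pm1}$. By \eqref{two-halves}, it is enough to show that
\begin{equation*}
\Lambda=\omega^\pm(x)^p-\sum_{n:\ \omega_n\in\CL^\pm}\xi_n(\omega)\,x^{-p(n+1)}\in U(\CL)[[y]]
\end{equation*}
is zero. By \eqref{jacobson-series} and \eqref{same-half}, we have $\Lambda\in\CL^\pm[[y]]$. The map $X\mapsto\rho(X)t$ sends $\omega_n$ to $-t^n$, so it is injective on $\CL^\pm$. Hence we need only prove that $\rho(\Lambda)t=0$.

Let $U(\CL)[[y]]$ act through $\rho$ on the ring $\BF[t,t^{-1}]((y))$, in which $t-x$ is invertible. Summing a geometric series, we see that $\omega^\pm(x)$ acts as the derivation
\begin{equation*}
\theta=\mp(t-x)^{-1}\partial_t.
\end{equation*}
By \eqref{rho-xi}, $\rho(\Lambda)t=\theta^p(t)$. Now $\theta$ sends $(t-x)^2$ to the constant $\mp2$, so $\theta^p$ kills $(t-x)^2$. As $\theta^p$ is a derivation which kills $x$, this says that $2(t-x)\theta^p(t)=0$. Therefore $\theta^p(t)=0$.
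\end{proof}

Let $I$ be the $\CL$-submodule of $V$ generated by the vectors $\xi_n(a)\1$ with $a\in\fa$ and $n<0$, and set
\begin{equation*}
V^0=V/I.
\end{equation*}
In the notation of \cite{JLM}, $I$ is $I_0$ or $J_0$, and $V^0$ is $V^0_{\Vir}(c,0)$ or $V^0_{\hat\fg}(\ell,0)$. From Proposition \ref{key} we obtain:

\begin{corollary}\label{ideal}
The submodule $I$ is a graded ideal, so $V^0$ is a $\BZ$-graded vertex algebra. A $V$-module $W$ is a $V^0$-module if and only if all $\xi_n(a)$ act on $W$ as zero.
\end{corollary}

\begin{proof}
Let $W$ be a $V$-module with annihilator $K$. If $I\subset K$, then all $\xi_n(a)$ vanish on $W$ by Proposition \ref{key}. Conversely, if they vanish on $W$, then $\xi_{-1}(a)\1\in K$ by the same proposition. The ideal $K$ then contains all coefficients of $Y(\xi_{-1}(a)\1,x)\1$, which include every $\xi_n(a)\1$. So $I\subset K$.

Now take $W=V/I$. The central elements $\xi_n(a)$ kill the generator $\1+I$, by the definition of $I$ if $n<0$ and by \eqref{same-half} if $n\ge0$. Hence they vanish on $W$, and $I\subset K$. On the other hand, $v\in K$ implies $v=v_{-1}\1\in I$. Thus $I=K$ is an ideal. It is graded because its generators are homogeneous.
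\end{proof}

\section{The Zhu algebra $A(V^0)$ and irreducible $V^0$-modules}

In this section, we construct $V^0$-modules and a spanning set of $V^0$, and we prove the main theorem by letting the spanning set act on one of these modules.

Let $E$ be an $\fa$-module. Let $\bc$ act on $E$ as $c$, let $a_{d-1}$ act as $a$, and let $a_n$ act as zero for $n\ge d$. Inducing to $\CL$ gives an $\BN$-graded module $M(E)$ with $M(E)(0)=E$. Let $L(E)$ be its quotient by the largest graded submodule that meets $E$ trivially. Then $L(E)$ is an $\BN$-graded $V$-module generated by $L(E)(0)=E$, and each of its nonzero graded submodules meets $E$ nontrivially. In \cite{JLM}, $L(E)$ is written $L_{\hat\fg}(\ell,E)$ in the affine case, and $L_{\Vir}(c,h)$ in the Virasoro case when $E=\BF$ with $L_0$ acting as $h$.

\begin{proposition}\label{modules}
The module $L(E)$ is a $V^0$-module if and only if $E$ is a $\fu(\fa)$-module.
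\end{proposition}

\begin{proof}
We use Corollary \ref{ideal}. The condition is necessary, since $\xi_{d-1}(a)$ acts on $E$ as $a^p-a^{[p]}$. Assume that it holds. By Lemma \ref{central}, each $\xi_n(a)$ is a homogeneous endomorphism of the $\CL$-module $L(E)$. If its degree is positive, its image is a graded submodule meeting $E$ trivially, and so is zero. If its degree is negative or zero, it kills $E$, which generates $L(E)$.
\end{proof}

Fix an ordered basis $B$ of $\fa$. We have the following spanning result:

\begin{lemma}\label{span}
Let $k\in\BN$, and set $\tilde a_n=\sum_{i=0}^k\binom ki a_{n+i}\in\CL$ for $a\in\fa$ and $n<0$. Then $V^0$ is spanned by the subspaces $\tilde a_nV^0$ with $n\le-2$, together with the vectors
\begin{equation*}
\tilde b^1_{-1}\cdots\tilde b^r_{-1}\1
\end{equation*}
for reduced sequences $b^1\le\cdots\le b^r$ in $B$.
\end{lemma}

\begin{proof}
Since $\tilde b_n-b_n$ involves only $b_m$ with $m>n$, the elements
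\begin{equation*}
\tilde b_n\ (n\le-2),\qquad\tilde b_{-1},\qquad b_n\ (n\ge0),\qquad\bc\qquad(b\in B)
\end{equation*}
form a basis of $\CL$. Order it so that these four groups come in the order shown, with the second ordered as $B$. By the P-B-W theorem, a product of $r$ elements of $\CL$ applied to $\1$ is a combination of ordered monomials of length at most $r$ in the first two groups, applied to $\1$.

By Corollary \ref{ideal}, each $a_n^p$ acts on $V^0$ as an element of $\CL$. By \eqref{jacobson}, so does each $\tilde b_n^p$. A monomial with $p$ equal factors can therefore be replaced by a combination of shorter ones. By induction on length, the ordered monomials with all exponents less than $p$ suffice to span $V^0$. Such a monomial either begins with a factor from the first group, or is $\tilde b^1_{-1}\cdots\tilde b^r_{-1}$ for a reduced sequence.
\end{proof}

We can now prove the main result.

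\begin{theorem}\label{main}
Let $V^0$ be $V^0_{\Vir}(c,0)$ or $V^0_{\hat\fg}(\ell,0)$, for any $c,\ell\in\BF$.
\begin{enumerate}
\item[\rm(i)] The map $a\mapsto[a]$ extends to an algebra isomorphism $\fu(\fa)\to A(V^0)$. That is,
\begin{equation*}
\BF[x]/(x^p-x)\cong A(V^0_{\Vir}(c,0))\ \text{ via }x\mapsto[\omega],\qquad\fu(\fg)\cong A(V^0_{\hat\fg}(\ell,0)).
\end{equation*}
\item[\rm(ii)] The assignment $E\mapsto L(E)$ is a bijection from isomorphism classes of irreducible $\fu(\fa)$-modules to equivalence classes of irreducible $\BN$-graded $V^0$-modules. In particular, $V^0_{\Vir}(c,0)$ has exactly $p$ such classes, represented by $L_{\Vir}(c,h)$ for $h\in\BF_p$.
\item[\rm(iii)] If $\dim\fa<\infty$, as is always so in the Virasoro case, then there are finitely many such classes, and $V^0$ is $C_2$-cofinite with $\dim V^0/C_2(V^0)\le p^{\dim\fa}$.
\end{enumerate}
\end{theorem}

\begin{proof}
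(i) Take $k=d$ in Lemma \ref{span}. Then $\tilde a_{-1}v=a*v$, and $\tilde a_{-2-n}v=a\circ_nv\in O(V^0)$ for $n\in\BN$. Hence $V^0/O(V^0)$ is spanned by the classes of the vectors
\begin{equation}\label{monomials}
b^1*(b^2*\cdots*(b^r*\1)\cdots)
\end{equation}
for reduced sequences. Let $E=\fu(\fa)$ be the left regular module. By Proposition \ref{modules}, $L(E)$ is an $\BN$-graded $V^0$-module. By Lemma \ref{zero-mode}, $o$ induces a linear map $V^0/O(V^0)\to\End E$ that takes $*$ to composition. Since $o(a)=a_{d-1}$ is left multiplication by $a$, the vector \eqref{monomials} goes to left multiplication by $b^1\cdots b^r$. By the restricted P-B-W theorem, these operators form a basis of the algebra of left multiplications, which is $\fu(\fa)$. A linear map that sends a spanning family to a basis is bijective. So $o$ is an isomorphism from $A(V^0)$ onto $\fu(\fa)$, and it sends $[a]$ to $a$.

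(ii) If $E$ is an irreducible $\fa$-module, every nonzero graded submodule of $L(E)$ contains $E$, so $L(E)$ is irreducible. It determines $E$ as its lowest component. Conversely, let $W$ be an irreducible $\BN$-graded $V$-module, shifted so that $E=W(0)\ne0$. By the P-B-W theorem, an $\fa$-submodule $E'\subset E$ generates a graded submodule of $W$ with degree zero part $E'$. Hence $E$ is irreducible, and $W$ is the irreducible graded quotient $L(E)$ of $M(E)$. Proposition \ref{modules} now gives the bijection. The last assertion holds because $x^p-x=\prod_{h\in\BF_p}(x-h)$.

(iii) The algebra $\fu(\fa)$ has finite dimension $p^{\dim\fa}$, so it has finitely many irreducible modules. Take $k=0$ in Lemma \ref{span}. Then $\tilde a_nV^0=a_nV^0\subset C_2(V^0)$ for $n\le-2$. So $V^0/C_2(V^0)$ is spanned by $p^{\dim\fa}$ vectors, one for each reduced sequence.
\end{proof}

The proof of (i) also applies to $V$ itself, if we allow all ordered sequences and take $E=U(\fa)$. It gives the Frenkel--Zhu isomorphism $U(\fa)\cong A(V)$, again with $a\mapsto[a]$. The isomorphism in (i) is therefore induced by this one, which is the form in which it is stated in \cite[Theorems 4.4 and 6.3]{JLM}.

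\end{document}
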